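# Global Convergence of Distributed Averaging Control in Meshed Power Systems: Random Delays & Asynchronous Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed averaging-based integral (DAI) control restores the frequency of a power system and equalizes the marginal costs of its units. For meshed networks with sinusoidal power flows, the available guarantees hold only in a region around an operating point, and they treat imperfect communication as a perturbation. We show that imperfect communication can instead make the guarantee global. Suppose that messages are sent at Poisson times, are lost independently and suffer independent random delays. Then the closed loop converges with probability one from every initial state, on every lossless network and for every load whose optimal dispatch can be carried with line angles below $\pi/2$. Apart from a generic condition on the gains, the only tuning requirement is one inequality per unit, in which the delays enter through their means. For lossy networks, local convergence implies global convergence. A twelve-node example shows that DAI control with ideal communication lacks this property, even at arbitrarily light load. The results are asymptotic and do not bound the recovery time.

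## 1 Introduction

### 1.1 Motivation

Secondary control has to return a power system to its nominal frequency at minimal generation cost. DAI control does so without a central unit: each generator integrates its frequency error and averages its marginal cost with those of its neighbors.

Two questions determine how far such a scheme can be trusted. The first is whether it tolerates a real communication network, in which messages are asynchronous, late or lost. The second is whether it recovers from large disturbances. After a severe fault, a meshed grid can settle into a regime in which groups of machines slip against each other indefinitely, although a stable operating point exists. A local certificate says nothing about this regime.

We show that the two questions are linked. Random message timing, which makes the local analysis harder, also removes every persistent slipping regime.

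### 1.2 Literature Review on Robust and Global Frequency Control

DAI frequency control was developed in [2–5]. Our starting point is the work of Schiffer, Dörfler and Fridman [1]. They give linear matrix inequalities for local stability under bounded fast-varying delays and switching connected topologies. Later results include exponential convergence on sublevel sets of an energy function, with robustness to communication outages [6], and low-gain stability for general costs and directed graphs [7]. A primal-dual alternative with delay-independent stability is given in [8]. None of these results covers all initial states of the nonlinear swing equations.

Global results are available for other controllers. Decentralized integral control converges globally, but does not dispatch optimally [4]. Primary droop control synchronizes globally under restrictions on the parameters [9]. Virtual oscillator control does so almost globally by letting the voltage amplitudes vary, provided that the network is strong relative to its loading [10, 11].

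The closest precedent for our mechanism is [12], where a random choice of neighbors synchronizes agents on the circle with probability one. Those agents have no physical dynamics and carry no load. We also borrow the following ideas:

- the Poisson model of gossip and its one-way version [13, 14];
- the virtual iterate from the analysis of asynchronous optimization [15];
- a Lyapunov function with a cross term, as in [1, 6];
- the use of accessibility for piecewise deterministic processes [16].

Our example is a weighted and loaded version of Sclosa's eye graph [17].

### 1.3 Contributions

First, we derive a local stability condition for DAI control with one-way messages, losses and possibly unbounded random delays. Each unit can check it from its own data. It does not involve the size of the network, the line parameters, the inertias or the operating point.

Second, and this is the main result, we prove that under the same condition the closed loop converges almost surely from **every** initial state (Theorem 1). The only requirement on a lossless network and its load is the feasibility assumption already needed for the local result of [1]. To our knowledge, this is the first global convergence theorem for DAI control on meshed networks. For arbitrary line losses we show that local convergence implies global convergence (Proposition 2).

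Third, we show that the theorem fails with ideal communication (Proposition 3).

Our communication model is stochastic, so it does not contain the worst-case model of [1]. Sections 2 and 3 introduce it together with the plant. Section 4 contains the local analysis, Section 5 the global analysis and Section 6 the example. Section 7 lists what remains open.

**Notation.** We write $\mathbf 1$ for the vector of ones, $|\cdot|$ for the Euclidean norm and $\theta_{ik}=\theta_i-\theta_k$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

## 2 Preliminaries

### 2.1 Poisson Processes

Consider finitely many independent Poisson point processes $\Pi_l$ on $[0,\infty)^2$. Their points are written $(s,\tau)$, and their intensities are $\nu_l\,ds\,\mu_l(d\tau)$, where $\mu_l$ is a probability measure. Let $\mathcal G_t$ be generated by the points with $s\le t$. We use three standard facts [18].

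**(P1)** The points in disjoint sets are independent. The number of points in a set of finite intensity $m$ is Poisson distributed with mean $m$.

**(P2)** Let $H_l(s,\tau)$ be $\mathcal G$-predictable and square integrable on bounded time intervals. Then
$$\sum_l\Big(\sum_{(s,\tau)\in\Pi_l,\ s\le t}H_l(s,\tau)-\int_0^t\!\!\int H_l\,\nu_l\,\mu_l(d\tau)\,ds\Big)$$
is a centered martingale with variance $\sum_l\mathbb E\int_0^t\!\int H_l^2\,\nu_l\,\mu_l(d\tau)\,ds$.

**(P3)** (Lévy's zero-one law.) For a filtration $(\mathcal F_t)$ and an event $S\in\mathcal F_\infty$, we have $\mathbb P(S\mid\mathcal F_t)\to1_S$ almost surely as $t\to\infty$ through the rationals.

### 2.2 Power Network Model

We consider $n\ge2$ units with constant voltage amplitudes. In a frame rotating at the nominal frequency,
$$\dot\theta=\omega,\qquad M\dot\omega=-D\omega+P-F(\theta)-p. \tag{1}$$
Here $\omega$ is the frequency deviation, $M$ and $D$ are positive diagonal matrices, $P$ is the constant net injection and $-p$ is the secondary control input. The power flows are
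$$F_i(\theta)=\sum_k\big(B_{ik}\sin\theta_{ik}+G_{ik}\cos\theta_{ik}\big).$$
The pairs with $B_{ik}=B_{ki}>0$ are the lines. They form a connected graph, and $B_{ik}=0$ for all other pairs.

The network is *lossless* if all $G_{ik}$ vanish, which is the model of [1]. In that case $F=\nabla U$ with $U(\theta)=-\sum_{\text{lines}}B_{ik}\cos\theta_{ik}$, and $\mathbf 1^\top F=0$.

## 3 DAI-Controlled Power System Model with Asynchronous Communication

### 3.1 Objectives and Nominal DAI Control

Let $A_i>0$ be the cost coefficient of unit $i$, so that $y_i=A_ip_i$ is its marginal cost up to sign. Let $A=\operatorname{diag}(A_i)$. The communication weights $a_{ik}=a_{ki}\ge0$ define a connected graph, and each ordered pair $(i,k)$ with $a_{ik}>0$ is called a *link*. With integral gains $K_i>0$, the nominal DAI law reads
$$\dot y_i=K_iA_i\omega_i-b_i\sum_ka_{ik}d_{ik},\qquad b_i=K_iA_i^2,\qquad d_{ik}=y_i-y_k. \tag{2}$$
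The vector $d$ collects the differences $d_{ik}$ over all links. The state is $X=(\theta,\omega,y)$, with angles taken modulo $2\pi$ unless stated otherwise.

**Definition 1 (Synchronized motion).** A synchronized motion is a state with
$$\omega=0,\qquad y=\lambda\mathbf 1,\qquad F(\theta)+\lambda A^{-1}\mathbf 1=P$$
for some $\lambda\in\mathbb R$. It is *cohesive* if $\cos\theta_{ik}>0$ on every line. The set of synchronized motions is denoted by $\mathcal E$.

The set $\mathcal E$ is compact. In a lossless network $\lambda$ equals $\lambda^*=\mathbf 1^\top P/\mathbf 1^\top A^{-1}\mathbf 1$. Every point of $\mathcal E$ then has nominal frequency and the optimal dispatch $p^*=\lambda^*A^{-1}\mathbf 1$.

**Assumption 1 (Feasibility).** There is a cohesive synchronized motion.

### 3.2 Modeling and Problem Formulation

On link $(i,k)$, unit $k$ sends its time-stamped value $y_k$ to unit $i$ at Poisson times. Messages may be lost independently. The delivered ones then form a Poisson process, whose rate we denote by $\nu_{ik}>0$. They have independent delays with law $\mu_{ik}$ and finite mean $\bar\tau_{ik}$.

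Thus the sending times and delays $(s,\tau)$ on each link form a process as in Section 2.1. Different links are independent, including the two directions between the same pair of units.

As in [1], the receiver compares the received value with its own value at the time stamp. The controller is
$$\begin{aligned}&\dot y_i=K_iA_i\omega_i&&\text{between arrivals},\\&y_i\leftarrow y_i-\eta_{ik}\,d_{ik}(s^-)&&\text{when a message sent at time $s$ on $(i,k)$ arrives},\end{aligned} \tag{3}$$
with the fixed step $\eta_{ik}=b_ia_{ik}/\nu_{ik}$. This is a message-by-message implementation of (2), and the controller adds no randomness of its own.

A message is *pending* at time $t$ if $s\le t<s+\tau$. We write $\mathbb P_x$ for the law of the right-continuous solution of (1), (3) that starts at $x$ with no message pending.

Solutions exist for all times, and almost surely no two arrivals coincide. Let $N_t$ be the number of messages sent up to time $t$. Each arrival multiplies the running maximum of $1+|\omega|+|y|$ by at most a constant, so this maximum is bounded by $C_xe^{Ct}C^{N_t}$. Hence all moments are finite on bounded time intervals.

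**Assumption 2 (Jitter).** The support of each $\mu_{ik}$ contains an interval of positive length.

**Assumption 3 (Generic gains).** The $n$ polynomials $M_i\sigma^2+D_i\sigma+K_i$ have no common complex root.

Assumption 2 holds for uniform, exponential and shifted exponential delays, among others. Assumption 3 can always be enforced by an arbitrarily small change of one gain.

**Problem 1 (Global convergence).** Let $\mathcal S$ be the event that $\operatorname{dist}(X_t,\mathcal E)\to0$. Find conditions, which each unit can check locally, such that $\mathbb P_x(\mathcal S)=1$ for every $x$.

To state our condition, put
$$\Delta_i=\sum_ka_{ik},\quad\eta_i=\max_k\eta_{ik},\quad u_i=b_i\Delta_i\max_k\bar\tau_{ik},\quad\rho_i=u_i+\sqrt{u_i\eta_i}.$$
We require
$$\eta_i+2\rho_i+\frac{\rho_i^2}{2D_iA_i^2\Delta_i}<1\qquad\text{for every }i. \tag{4}$$
For any given delay laws, unit $i$ can satisfy (4) by lowering its own gain $K_i$.

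### 3.3 A Coordinate Transformation for Pending Messages

One-way messages do not conserve any weighted sum of the integrator states, so the coordinate reduction of [1] is not available. Instead we account for each correction at the moment it is sent. Define
$$r_i(t)=\sum_k\ \sum_{\text{messages on $(i,k)$ pending at }t}\eta_{ik}\,d_{ik}(s^-),\qquad\hat y=y-r.$$
Then $\hat y$ does not jump when a delayed message arrives. It jumps by $-\eta_{ik}d_{ik}(s^-)$ in coordinate $i$ when a message is sent on $(i,k)$, and otherwise $\dot{\hat y}_i=K_iA_i\omega_i$.

Let $q_i=(\sum_ka_{ik}d_{ik}^2)^{1/2}$. For a $\mathcal G$-stopping time $T$, write $\|\varphi\|^2=\mathbb E\int_0^T|\varphi|^2dt$.

**Lemma 1 (Pending corrections).** If $\|d\|<\infty$, then $\sqrt{\Delta_i}\,\|r_i\|\le\rho_i\|q_i\|$. Moreover, $r(t)\to0$ almost surely on $\{T=\infty\}$.

*Proof.* Replace $d(s^-)$ by $d(s^-)1_{s\le T}$ in the definition of $r$. This does not change $r$ on $[0,T]$. Let $S_{ik}(t)=\mu_{ik}((t,\infty))$, whose integral is $\bar\tau_{ik}$, and let $\bar\tau_i=\max_k\bar\tau_{ik}$. By (P2), for each $t$,
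$$r_i(t)=b_i\sum_ka_{ik}\int_0^tS_{ik}(t-s)\,d_{ik}(s)1_{s\le T}\,ds+m_i(t),$$
$$\mathbb E\,m_i(t)^2=\sum_k\nu_{ik}\eta_{ik}^2\,\mathbb E\int_0^tS_{ik}(t-s)\,d_{ik}(s)^21_{s\le T}\,ds.$$
Take norms in $L^2(\mathbb P\otimes dt)$ over $[0,\infty)$. By Young's convolution inequality and the Cauchy–Schwarz inequality, the first term has norm at most $b_i\bar\tau_i\sqrt{\Delta_i}\,\|q_i\|$. Since $\nu_{ik}\eta_{ik}=b_ia_{ik}$, the second has norm at most $\sqrt{b_i\eta_i\bar\tau_i}\,\|q_i\|$. Adding the two bounds gives the first claim.

Now define $\tilde r_i$ in the same way, with $|d_{ik}|$ in place of $d_{ik}$ and every delay increased by 2. The same estimate gives $\mathbb E\int_0^\infty\tilde r_i^2dt<\infty$. On $\{T=\infty\}$ we have
$$\sup_{[j,j+1]}|r_i|^2\le\int_{j+1}^{j+2}\tilde r_i^2\,dt,$$
and the right-hand side tends to zero as $j\to\infty$. $\square$

## 4 Local Stability Analysis with a Strict Lyapunov Function

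In this section the angles are lifted to $\mathbb R^n$. One family of Lyapunov functions serves for both the local and the global analysis. Given $\lambda\in\mathbb R$ and a smooth function $\Phi(\theta)$ with bounded Hessian, set
$$g=\nabla\Phi+A^{-1}(\hat y-\lambda\mathbf 1),\qquad w=P-F+\nabla\Phi-\lambda A^{-1}\mathbf 1,$$
$$V_\kappa=\Phi+\tfrac12\omega^\top M\omega+\sum_i\frac{(\hat y_i-\lambda)^2}{2b_i}+\kappa\,\omega^\top Mg.$$
In these variables,
$$M\dot\omega=-D\omega-g-A^{-1}r+w.$$

**Lemma 2 (Dissipation).** Suppose that (4) holds. For every sufficiently small $\kappa>0$ there are $c,C>0$ such that, for all bounded stopping times $T$,
$$\mathbb E\,V_\kappa(T)+c\big(\|\omega\|^2+\|d\|^2+\|r\|^2+\|g\|^2\big)\le V_\kappa(0)+C\|w\|^2. \tag{5}$$
If $w=0$, then also $\mathbb E\,V_0(T)\le V_0(0)$.

*Proof.* By (P2), $V_\kappa$ is the sum of a martingale and the time integral of a drift. The continuous motion contributes
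$$-\omega^\top D\omega-\omega^\top A^{-1}r+\omega^\top w$$
to the drift of $V_0$. Messages sent on $(i,k)$ contribute
$$a_{ik}\big[-(\hat y_i-\lambda)d_{ik}+\tfrac12\eta_{ik}d_{ik}^2\big].$$
Put $f_i=\sum_ka_{ik}d_{ik}$, so that $|f_i|\le\sqrt{\Delta_i}\,q_i$. The symmetry of the weights gives $\sum_i(y_i-\lambda)f_i=\frac12\sum_iq_i^2$. Since $\hat y=y-r$, the drift of $V_0$ equals
$$\sum_i\Big[-D_i\omega_i^2-\frac{\omega_ir_i}{A_i}-\frac{q_i^2}{2}+r_if_i+\frac12\sum_ka_{ik}\eta_{ik}d_{ik}^2\Big]+\omega^\top w. \tag{6}$$
By Lemma 1, the expected integral of the $i$-th bracket over $[0,T]$ is at most
$$-D_i\|\omega_i\|^2+\frac{\rho_i}{A_i\sqrt{\Delta_i}}\|\omega_i\|\,\|q_i\|-\Big(\frac{1-\eta_i}{2}-\rho_i\Big)\|q_i\|^2.$$
This quadratic form is negative definite exactly when (4) holds. Using Lemma 1 once more, we obtain
$$\mathbb E\,V_0(T)+c\big(\|\omega\|^2+\|d\|^2+\|r\|^2\big)\le V_0(0)+C\|w\|^2.$$

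With $K=\operatorname{diag}(K_i)$, the drift of the cross term $\omega^\top Mg$ is
$$g^\top(-D\omega-g-A^{-1}r+w)+\omega^\top M(\nabla^2\Phi\,\omega+K\omega-KAf).$$
This is at most $-\frac12|g|^2+C(|\omega|^2+|d|^2+|r|^2+|w|^2)$. Adding a small multiple of it gives (5). $\square$

Now let the network be lossless and let $(\theta^*,0,\lambda^*\mathbf 1)$ be cohesive. Choose $\lambda=\lambda^*$ and
$$\Phi(\theta)=U(\theta)-U(\theta^*)-\nabla U(\theta^*)^\top(\theta-\theta^*). \tag{7}$$
Then $w=0$.

Let $\mathcal W$ be the closure of the connected component of $\{\theta:\cos\theta_{ik}>0\text{ on all lines}\}$ that contains $\theta^*$. It is a convex polyhedron and is compact modulo $\mathbb R\mathbf 1$. In its interior, $\nabla^2\Phi$ is the Laplacian of a connected graph with positive weights. Hence
$$\Phi\asymp|\nabla\Phi|^2\asymp\operatorname{dist}(\theta,\theta^*+\mathbb R\mathbf 1)^2\quad\text{on }\mathcal W,\qquad c_0:=\min_{\partial\mathcal W}\Phi>0. \tag{8}$$

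**Proposition 1 (Local stability).** Let the network be lossless and let Assumption 1 and condition (4) hold. Suppose that $\theta(0)\in\mathcal W$. With probability at least $1-V_0(0)/c_0$, the angles remain in $\mathcal W$, all $\theta_{ik}$ converge to $\theta^*_{ik}$, $\omega\to0$ and $p\to p^*$.

*Proof.* Let $T$ be the first time at which $\theta\in\partial\mathcal W$. Lemma 2 gives
$$c_0\,\mathbb P(T\le t)\le\mathbb E\,V_0(T\wedge t)\le V_0(0),$$
so $\mathbb P(T=\infty)\ge1-V_0(0)/c_0$.

By (8), $V_\kappa\asymp V_0$ on $\mathcal W$ for small $\kappa$. Thus (5) shows that
$$Q=|\omega|^2+|d|^2+|r|^2+|g|^2$$
satisfies $\mathbb E\int_0^TQ\,dt<\infty$.

Because the communication graph is connected, $\hat y=y_1\mathbf 1+O(|d|+|r|)$. Because $\mathbf 1^\top\nabla\Phi=0$, we have $\mathbf 1^\top g=\mathbf 1^\top A^{-1}(\hat y-\lambda^*\mathbf 1)$. Together these give
$$|\hat y-\lambda^*\mathbf 1|+|\nabla\Phi|\le C(|g|+|d|+|r|), \tag{9}$$
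and hence $V_0\le CQ$ on $\mathcal W$.

The drift (6) is bounded in absolute value by $CQ$. The martingale part of $V_0(t\wedge T)$ is therefore bounded in $L^1$, and $V_0(t\wedge T)$ converges almost surely. On $\{T=\infty\}$ the limit is zero, since $\int_0^\infty V_0\,dt<\infty$. Finally, $r\to0$ by Lemma 1, so $y\to\lambda^*\mathbf 1$. $\square$

**Remark 1 (Small losses).** Let $F=\nabla U+L$, where $L$ collects the conductance terms and $|G_{ik}|\le\epsilon$. For small $\epsilon$, the implicit function theorem provides a cohesive synchronized motion near the lossless one. Centering (7) there gives $w=L(\theta^*)-L(\theta)$.

By (8) and (9), $|w|^2\le C\epsilon^2Q$ on $\mathcal W$, so the last term of (5) can be absorbed on the left. The preceding proof, with $V_\kappa$ in place of $V_0$, then gives convergence with probability at least $1-CV_0(0)$.

## 5 Global Convergence of the Closed-Loop System with Asynchronous Communication and Delays

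The following theorem solves Problem 1.

**Theorem 1 (Global convergence).** Consider the system (1), (3) on a lossless network. Suppose that Assumptions 1–3 and condition (4) hold. Then, from every initial state and with probability one,
$$\operatorname{dist}(X_t,\mathcal E)\to0.$$
In particular, $\omega(t)\to0$ and $p(t)\to p^*$. For all $P$ outside a set of Lebesgue measure zero, the angle differences also converge modulo $2\pi$.

The theorem follows from a principle that holds for arbitrary line losses.

**Proposition 2 (Local convergence implies global convergence).** Consider (1), (3) with arbitrary conductances $G_{ik}$. Suppose that Assumptions 2 and 3 and condition (4) hold. If $\inf_{x\in\mathcal U}\mathbb P_x(\mathcal S)>0$ for some nonempty open set $\mathcal U$, then $\mathbb P_x(\mathcal S)=1$ for every $x$.

The key ingredient is that the timing of the messages alone can steer the entire power system. Several messages may read the same stale difference, so their joint effect can overshoot by any amount. Repeated overshoots give full control of the integrators. The proof of the next lemma is given in Appendix B.

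**Lemma 3 (Reachability).** Suppose that Assumptions 2 and 3 hold. Let $x\notin\mathcal E$ and let $\mathcal U$ be a nonempty open set. There are $t>0$, $c>0$ and a neighborhood $\mathcal N$ of $x$ such that
$$\mathbb P_{x'}(X_t\in\mathcal U\text{ and no message is pending at }t)\ge c\qquad\text{for all }x'\in\mathcal N.$$

*Proof of Proposition 2.* Write $\gamma(x)=\mathbb P_x(\mathcal S)$. If no message is pending at time $t$, the future depends only on $X_t$ and on the messages sent later. By Lemma 3, $\gamma$ is therefore bounded away from zero on every compact set disjoint from $\mathcal E$.

*Step 1: The process can restart at any time.* Let $\mathcal F_t$ be generated by the messages that have **arrived** by time $t$. The state $X_t$ is $\mathcal F_t$-measurable, since pending messages have not yet acted.

By (P1), the arrived messages, the pending messages and the messages sent after $t$ are independent. The expected number of pending messages is at most $\sum\nu_{ik}\bar\tau_{ik}$. Hence
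$$\mathbb P(\text{no message is pending at }t\mid\mathcal F_t)\ge c_1:=\exp\Big(-\sum\nu_{ik}\bar\tau_{ik}\Big)>0, \tag{10}$$
$$\mathbb P(\mathcal S\mid\mathcal F_t)\ge c_1\gamma(X_t). \tag{11}$$

*Step 2: Compact sets away from $\mathcal E$ are eventually avoided.* All delays are finite, so $\mathcal S\in\mathcal F_\infty$. By (P3) and (11), almost surely on $\mathcal S^c$ we have $\gamma(X_t)\to0$ along the rationals. The paths are right-continuous, and every compact set disjoint from $\mathcal E$ has a compact neighborhood with the same property. So, almost surely on $\mathcal S^c$, the process eventually stays outside each shell
$$\{x:\epsilon\le\operatorname{dist}(x,\mathcal E)\le R\},\qquad0<\epsilon<R. \tag{12}$$

*Step 3: The process returns to a bounded set with nothing pending.* Apply Lemma 2 with $\Phi=0$ and $\lambda=0$. Then $w=P-F$ is bounded, $g=A^{-1}\hat y$, and $V_\kappa\ge0$ for small $\kappa$. Hence
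$$\mathbb E\int_0^t(|\omega|^2+|y|^2)\,ds\le C_x+Ct.$$
By Fatou's lemma, there is almost surely an integer $R$ such that $\operatorname{dist}(X_t,\mathcal E)<R$ at arbitrarily large rational times.

For integers $R$ and $j$, let $J_{R,j}$ be the event that, at some rational time $t\ge j$, no message is pending and $\operatorname{dist}(X_t,\mathcal E)<R$. By (10), $\mathbb P(J_{R,j}\mid\mathcal F_t)\ge c_1$ whenever $t\ge j$ is rational and $\operatorname{dist}(X_t,\mathcal E)<R$. Thus (P3) shows that, almost surely, there is an $R$ for which $J_{R,j}$ occurs for every $j$.

*Step 4: The shell cannot be crossed.* Fix a path in $\mathcal S^c$ with the properties of Steps 2 and 3. Take $R$ from Step 3 and any $\epsilon<R/3$. Choose a time $t_0$, later than the last visit to the shell (12), at which no message is pending and $\operatorname{dist}(X_{t_0},\mathcal E)<R$. Then $\operatorname{dist}(X_{t_0},\mathcal E)<\epsilon$.

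As long as the distance stays below $\epsilon$, each message reads a difference of size at most $2\epsilon$. Since $\eta_{ik}<1$ by (4), each arrival moves the state by at most $2\epsilon$. At a first time after $t_0$ with distance at least $\epsilon$, the distance would thus lie in $[\epsilon,3\epsilon]$. This is inside the shell, which is impossible.

The distance therefore stays below $\epsilon$ forever. As $\epsilon$ was arbitrary, the path belongs to $\mathcal S$, a contradiction. Hence $\mathbb P_x(\mathcal S^c)=0$. $\square$

*Proof of Theorem 1.* By Proposition 1, $\mathbb P_x(\mathcal S)\ge1/2$ on the open set where $\theta$ is in the interior of $\mathcal W$ and $V_0<c_0/2$. Proposition 2 gives the first claim.

By Sard's theorem, for almost every $P$ the vector $P-p^*$ is a regular value of $\nabla U$, regarded as a map from the angle torus modulo common rotations to $\mathbf 1^\perp$. The set $\mathcal E$ is then a finite union of disjoint circles. On $\mathcal S$ the jumps tend to zero, because $d\to0$ and only finitely many messages are sent before any given time. The path therefore approaches a single circle. $\square$

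**Remark 2.** By Remark 1 and Proposition 2, almost sure global convergence to $\mathcal E$ persists under sufficiently small line losses. For larger losses, any local certificate that gives the hypothesis of Proposition 2 is enough.

**Remark 3.** The limit need not be the preferred operating point. A meshed network may have several cohesive synchronized motions, which differ by loop flows. By Lemma 3 and Proposition 1, each of them is reached with positive probability from every state outside $\mathcal E$. All of them have the same frequency and the same dispatch.

## 6 Example

Condition (4) allows substantial delays. Take a communication ring with unit weights, $A_i=1$, $D_i=0.053$, $K_i=0.05$, ten delivered messages per second and a mean delay of $2$ s. Then $\eta_i=0.005$ and $u_i=0.2$, and the left-hand side of (4) is about $0.72$. This holds for any number of units.

We now show that Theorem 1 has no counterpart for the nominal law (2). Consider two lossless rings, with nodes $1,\dots,6$ and $7,\dots,12$ and with $B_{ik}=4$ on all ring lines. Join each of the nodes $1,4$ to each of the nodes $7,10$ by a tie line with $B_{ik}=1$. Let $P_i=\epsilon$ on the first ring and $P_i=-\epsilon$ on the second, so that $p^*=0$.

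**Proposition 3 (Failure with ideal communication).** Fix any $M,D,A,K$ and any connected communication weights. There are $\epsilon_0,\bar p>0$ such that, for $0<\epsilon<\epsilon_0$, Assumption 1 holds and the following statements are true.

1. From a nonempty open set of states, the solutions of (1), (2) stay at a positive distance from $\mathcal E$.
2. From a nonempty open set of pairs $(\theta,\omega)$, the same is true of (1) under every input with $|p(t)|\le\bar p$.

*Proof.* Assumption 1 follows from the implicit function theorem at $\theta=0$.

Let $\mathcal T$ be the two-dimensional torus on which $\theta_i-i\pi/3$ is constant on each ring. Near $\mathcal T$, let $\delta$ be the deviation from $\mathcal T$, normalized to have zero mean on each ring. Let $Q_1$ and $Q_2$ be the sums of $(\delta_i-\delta_k)^2$ over the lines of the two rings.

The ring lines contribute a constant plus $Q_1+Q_2+O(|\delta|^3)$ to $U$. The tie lines contribute $-\operatorname{Re}(Z_1\bar Z_2)$, where, with $\jmath=\sqrt{-1}$,
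$$Z_1=e^{\jmath\theta_1}+e^{\jmath\theta_4},\qquad Z_2=e^{\jmath\theta_7}+e^{\jmath\theta_{10}}.$$
Nodes 1 and 4 are antipodal on $\mathcal T$ and are joined by two paths of three lines. Hence $|Z_1|^2\le(\delta_1-\delta_4)^2\le\frac32Q_1$, and likewise $|Z_2|^2\le\frac32Q_2$. The function $\Phi=U-U|_{\mathcal T}$ thus satisfies
$$\Phi\ge\tfrac14(Q_1+Q_2)-O(|\delta|^3).$$
It follows that $\Phi\asymp|\nabla\Phi|^2\asymp|\delta|^2$ in a tube $|\delta|\le\delta_0$.

For small $\epsilon$ this tube contains no synchronized motion. Indeed, $\nabla U=P$ would imply $|\delta|\le C\epsilon$. Summing the same equation over the first ring would then give
$$6\epsilon=\operatorname{Im}(Z_1\bar Z_2)\le C\epsilon^2,$$
which is false for small $\epsilon$.

For the first claim, repeat the calculation of Lemma 2 for (2), with this $\Phi$ and with $\lambda=0$. Now $r=0$ and $w=P$, and the terms in $\eta_{ik}$ are absent. Inequality (9) still holds. For small $\kappa$ we obtain, in the tube,
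$$V_\kappa\asymp|\delta|^2+|\omega|^2+|y|^2,\qquad\dot V_\kappa\le-cV_\kappa+C\epsilon^2.$$
A small sublevel set of $V_\kappa$ is therefore forward invariant once $\epsilon$ is small, and its closure is compact and disjoint from $\mathcal E$.

For the second claim use $W=\Phi+\frac12\omega^\top M\omega+\kappa\,\omega^\top M\nabla\Phi$. In the tube, $W\asymp|\delta|^2+|\omega|^2$ and $\dot W\le-cW+C|P-p|^2$. A small sublevel set is again forward invariant once $\epsilon$ and $\bar p$ are small. $\square$

On this network, and for any gains satisfying (4) and Assumption 3, the nominal controller thus fails from an open set of states at light load. Its asynchronous implementation with jitter converges almost surely from every state.

The second claim shows that the large corrections used in Lemma 3 cannot be avoided. Any controller that leaves the trap must apply inputs larger than $\bar p$, however small the load is.

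## 7 Conclusions

Under Poisson messaging with losses and random delays, a local inequality on the mean delays makes DAI control globally convergent with probability one. On lossless networks, the only physical requirement is that a cohesive operating point exists. With ideal communication the same statement is false.

The result has three main limitations.

- Escape from a trap may rely on rare bursts of messages. We give no bound on the waiting time, which may be far too long for operational purposes.
- We prove convergence to $\mathcal E$, but do not show that synchronized motions which are unstable for (2) are almost surely avoided.
- Assumption 3 excludes exactly identical units with identical gains, and we do not know whether it is necessary.

The most useful next step would be to design the message statistics so that the recovery time admits a practical bound.

## Appendix A An Observability Lemma

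**Lemma 4 (Disagreement appears outside $\mathcal E$).** Suppose that Assumption 3 holds. If $d\equiv0$ along the message-free solution of (1), (3) starting at $x$, then $x\in\mathcal E$.

*Proof.* We have $y=m(t)\mathbf 1$, and so $\omega_i=\dot m/(K_iA_i)$. If $m$ is constant, then $\omega=0$ and $x\in\mathcal E$. Suppose that it is not, so that its range contains an interval.

Each $\theta_i$ is an affine function of $m$. Thus (1) becomes
$$\ddot m+\alpha_i\dot m+\beta_im=\psi_i(m),\qquad\alpha_i=D_i/M_i,\quad\beta_i=K_i/M_i, \tag{13}$$
where each $\psi_i$ is a trigonometric polynomial, that is, a constant plus finitely many sinusoids of arbitrary frequencies. We will use that an identity between analytic functions of $m$ on an interval holds on all of $\mathbb R$.

Suppose first that all $\alpha_i$ are equal. By Assumption 3, $\beta_i\ne\beta_k$ for some $i,k$. Subtracting the two equations (13) gives $(\beta_i-\beta_k)m=\psi_i(m)-\psi_k(m)$ on $\mathbb R$. This is impossible, since the right-hand side is bounded.

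Suppose next that $\alpha_i\neq\alpha_k$ for some $i,k$. Subtraction now gives $\dot m=\sigma m+h(m)$, with $\sigma\in\mathbb R$ and a trigonometric polynomial $h$. Then $\ddot m=(\sigma+h'(m))(\sigma m+h(m))$. Substituting into (13) shows that, for every $l$,
$$m\,\big[\sigma^2+\alpha_l\sigma+\beta_l+\sigma h'(m)\big]$$
is bounded on $\mathbb R$. The bracket therefore tends to zero as $|m|\to\infty$, and so its mean value is zero. Since $h'$ has mean zero, $\sigma^2+\alpha_l\sigma+\beta_l=0$ for every $l$. This contradicts Assumption 3. $\square$

## Appendix B Proof of Lemma 3

Let $I_{ik}\subset(0,\infty)$ be a bounded open interval in the support of $\mu_{ik}$. A *schedule* is a finite list of messages, with delays in the respective intervals $I_{ik}$, whose sending and arrival times are positive and pairwise distinct.

Fix a final time after the last arrival. The state at that time depends continuously on the initial state and on the sending and arrival times. By (P1), the messages sent up to the final time match a given schedule to any prescribed accuracy with positive probability, and this probability does not depend on the initial state. It therefore suffices to find one schedule that steers $x$ into $\mathcal U$.

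*Step 1: Two samples of opposite sign.* By Lemma 4, there is a link $(i,k)$ on which $d_{ik}$ does not vanish identically along the message-free solution. This function is analytic in time, so its zeros are isolated.

We construct a schedule $\Sigma_0$ and times $0<s_1<s_2$ with the following properties:

- neither $s_1$ nor $s_2$ is a sending or arrival time, and $\Sigma_0$ is completed before $s_2$;
- $s_2-s_1$ is smaller than the length of $I_{ik}$;
- the values $z_1=d_{ik}(s_1)$ and $z_2=d_{ik}(s_2)$ have opposite signs and an irrational ratio.

If $d_{ik}$ changes sign, let $\Sigma_0$ be empty and choose $s_1,s_2$ on the two sides of a sign change.

Otherwise assume $d_{ik}\ge0$, the opposite case being symmetric. Choose $s_0$ and $t_1\in s_0+I_{ik}$ with $d_{ik}>0$ at both times. Send $m$ messages on $(i,k)$ just after $s_0$ and let them arrive just after $t_1$. As the two clusters of times shrink, the effect tends to a decrease of $y_i$ by $m\eta_{ik}d_{ik}(s_0)$ at time $t_1$.

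For large $m$ this makes $d_{ik}$ negative. It also makes $\ddot d_{ik}$ nonzero, because $\ddot d_{ik}$ equals $-K_iy_i/M_i$ plus terms that do not involve $y_i$. Take $s_1$ just before the arrivals and $s_2$ just after them. Since $d_{ik}$ is not constant near $s_2$, the ratio can be made irrational.

*Step 2: Messages can imitate arbitrary kicks.* A *kick* at $(j,t)$ adds a prescribed real number to $y_j$ at time $t$. We temporarily allow extensions of $\Sigma_0$ by kicks and messages, with all event times distinct. We assign levels to pairs $(j,t)$ as follows.

- The pair $(i,t)$ has level 0 if $t\in J:=(s_1+I_{ik})\cap(s_2+I_{ik})$. This is a nonempty open interval.
- The pair $(j,t)$ has level $N+1$ if there are a link $(j,j')$, a node $l\in\{j,j'\}$ and a pair $(l,s)$ of level $N$ with $t-s\in I_{jj'}$.

For each node and level, the corresponding times form an open set and are later than $s_2$. By connectivity, each node $j$ has an interval of times of some level. Adding $I_{jj'}$ repeatedly to this interval covers a half-line. Hence there is a time $t_0>s_2$ such that every pair $(j,t)$ with $t\ge t_0$ has a level.

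We claim that a kick which has a level can be eliminated with an arbitrarily small change of the final state.

Consider a kick of size $\xi$ and level $N+1$ at $(j,t)$. Choose $j'$, $l$ and $s$ as in the definition, with $s$ different from all existing event times. Replace the kick by three events:

1. a kick of size $\zeta$ at $(l,s-\epsilon)$;
2. a message on $(j,j')$, sent at $s$ and arriving at $t$;
3. a kick of size $-\zeta$ at $(l,s+\epsilon)$.

Choose $\zeta$ such that $-\eta_{jj'}(d_{jj'}(s)\pm\zeta)=\xi$, with the plus sign if $l=j$ and the minus sign otherwise. Here $d_{jj'}(s)$ is the value before the replacement. As $\epsilon\to0$, the two new kicks cancel and the message produces the jump $\xi$. The final state thus converges to the original one. For small $\epsilon$, both new kicks have level $N$.

Now consider a kick of level 0 at $(i,t)$. By Kronecker's theorem, the numbers $-\eta_{ik}(m_1z_1+m_2z_2)$ with nonnegative integers $m_1,m_2$ are dense in $\mathbb R$. The kick can therefore be approximated by $m_1$ messages sent near $s_1$ and $m_2$ messages sent near $s_2$, all arriving near $t$. Their delays lie in $I_{ik}$ because $t\in J$. No kick occurs before $s_2$, so the sampled values are those of Step 1.

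Finitely many such replacements remove all kicks. Consequently, if a schedule with kicks at times $t\ge t_0$ ends in the open set $\mathcal U$, then so does a schedule without kicks.

*Step 3: Kicks steer the plant.* Let $(\theta^1,\omega^1,y^1)\in\mathcal U$. Choose a smooth curve $\theta^\circ$ on $[t_0,t_0+1]$ whose initial position and velocity are those produced by $\Sigma_0$ and whose final position and velocity are $\theta^1$ and $\omega^1$. This curve solves (1) for the input $p=A^{-1}y^\circ$, where
$$y^\circ=A\big(P-M\ddot\theta^\circ-D\dot\theta^\circ-F(\theta^\circ)\big).$$
Use kicks to reset $y$ to $y^\circ$ on a grid of mesh $1/N$. Between the grid points $y$ changes by $O(1/N)$, so $y\to y^\circ$ uniformly as $N\to\infty$. By Grönwall's inequality, $(\theta,\omega)$ at time $t_0+1$ tends to $(\theta^1,\omega^1)$.

A last set of kicks sets $y=y^1$. For large $N$ the state then lies in $\mathcal U$, and it still does after simultaneous kicks are separated slightly in time. Step 2 turns this into a schedule without kicks, which completes the proof. $\square$
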